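# Onset of density order in the Kohn–Sham theory of a two-dimensional dipolar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak density order sets in for a spin-polarized, two-dimensional dipolar Fermi gas when the interaction functional of van Zyl, Kirkby and Ferguson is combined with the exact Kohn–Sham kinetic energy. No gradient coefficient, wave vector or density profile is put in by hand. Stripes and a triangular crystal both appear continuously at $\lambda=k_Fr_0=\lambda_c\approx1.332$, with condensation energies proportional to $(\lambda-\lambda_c)^3$. We find both coefficients in closed form. The crystal gains 13.9 times as much as the stripes, so there is no stripe window. Neither pattern is optimal: superposed rotated crystals gain at least a constant times $(\lambda-\lambda_c)^{35/12}$, whereas weak patterns of bounded period gain only $O((\lambda-\lambda_c)^3)$. These statements are proved with error bounds. They concern the density functional, not the exact many-body ground state.

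## I. Introduction

We study identical fermions of mass $m$ in a plane at zero temperature. Their dipole moments are normal to the plane, so that they repel through

$$V_{\rm dd}(r)=\frac{\hbar^2r_0}{m\,r^3}.\tag{1}$$

At mean density $\rho_0$ the Fermi wave number is $k_F=\sqrt{4\pi\rho_0}$, and the only coupling constant is $\lambda=k_Fr_0$.

Which ordered state replaces the liquid has long been debated. A stripe instability is found at $\lambda\approx0.6$ in the random phase approximation [1], at $\lambda\approx1.4$ in Hartree–Fock theory [2], and at $\lambda\approx6$ in the STLS scheme [3]. Fixed-node Monte Carlo instead gives a triangular crystal at $\lambda=25\pm3$ [4].

Van Zyl, Kirkby and Ferguson [5] approached the question with density-functional theory (DFT). They found stripes at $\lambda\approx1.38$, followed by a triangular crystal at $\lambda\approx1.52$. They used a Thomas–Fermi–von Weizsäcker kinetic energy, kept second order in the amplitude, and had to prescribe the wave vector of each pattern. The functional has since been applied to bilayers, and in Kohn–Sham form to rotating gases [6].

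Here we keep their interaction energy, treat the kinetic energy exactly, and vary over all weak modulations of bounded period. The order of the phases is reversed. We also show that no pattern of bounded period is optimal near threshold.

Several ingredients have precedents. Kadigrobov, Bjeliš and Radić [7] found that a single density wave in a two-dimensional conductor is stabilized by a cubic term, and that its wave number shifts with its amplitude. Our single-wave formula is a two-level counterpart of the sharp Lieb–Thirring inequality and its periodic optimizers [8]. Three-point fermion loops were evaluated in Ref. [9]. Superposing density waves goes back to Overhauser [10], and fermion-induced quasicrystals were studied in a regular Landau theory in Ref. [11]. To our knowledge, the controlled comparison of patterns at a $2k_F$ instability given below is new.

Section II sets up the functional, Sec. III states and proves the results, and Sec. IV discusses their scope.

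## II. Kohn–Sham functional of the dipolar gas

We set $k_F=1$ and measure energies per particle in units of $\hbar^2k_F^2/2m$. Write

$$n=\rho/\rho_0=1+u,\qquad u=\sum_{\mathbf k\ne0}u_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}.$$

Brackets $\langle\cdot\rangle$ denote spatial averages, and $\sum'$ runs over one member of each pair $\pm\mathbf k$. The trace per particle of a periodic operator is normalized by $\operatorname{tr}F(\mathbf p)=\pi^{-1}\int F\,d^2p$.

The energy relative to the liquid is

$$E[n]=T_s[n]-\tfrac12+\langle f(n)-f(1)\rangle-\lambda{\sum}'k\,|u_{\mathbf k}|^2 .\tag{2}$$

Here $T_s[n]$ is the infimum of $\operatorname{tr}(p^2\gamma)$ over periodic density matrices $0\le\gamma\le1$ with density $n$. The other terms are those of Ref. [5]. The last is the nonlocal Hartree–Fock energy [12], and

$$f(n)=\frac{64\lambda}{45\pi}n^{5/2}-\frac{\lambda^2n^3}{4}\mathcal L(\lambda\sqrt n),\qquad 
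\mathcal L(x)=\ln\Big(1+\frac1{1.1958x^{1/2}+1.1017x-0.0100x^{3/2}}\Big)$$

contains the local Hartree–Fock energy and the correlation fit of Ref. [13]. The functional collapses for strongly localized densities [5], so we consider weak modulations only.

Let $f_j=f^{(j)}(1)$. The Lindhard function is $\chi(k)=1$ for $k\le2$ and $\chi(k)=1-\sqrt{1-4/k^2}$ for $k>2$. At second order, the coefficient of $|u_{\mathbf k}|^2$ in Eq. (2) is $\Gamma(k)=1/\chi(k)+f_2-\lambda k$. Define

$$\sigma=2\lambda-1-f_2,\qquad K=\frac{2\pi}{\sqrt3}-2f_3,\qquad g=\lambda-\frac K3 .\tag{3}$$

For $k\le2$ we have $\Gamma=-\sigma+\lambda(2-k)$. For $k>2$, the identity $1/\chi=k^2/4+(k/4)\sqrt{k^2-4}$ gives $\Gamma\ge-\sigma+(k-2)[(k+1)/2-\lambda]$. Hence, for $1<\lambda<1.4$,

$$\Gamma(k)\ge-\sigma+|k-2|/10,\qquad\Gamma(2)=-\sigma .\tag{4}$$

The functional itself therefore selects the wave number $2k_F$.

To evaluate the constants, put $\mathcal L_j=(n\partial_n)^j\mathcal L(\lambda\sqrt n)|_{n=1}$. Then

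$$f_2=\frac{16\lambda}{3\pi}-\frac{\lambda^2}4(6\mathcal L_0+5\mathcal L_1+\mathcal L_2),\qquad 
f_3=\frac{8\lambda}{3\pi}-\frac{\lambda^2}4(6\mathcal L_0+11\mathcal L_1+6\mathcal L_2+\mathcal L_3).$$

At $\lambda=1.332$ we have $(\mathcal L_0,\dots,\mathcal L_3)=(0.30239,\,-0.09833,\,0.02348,\,-0.0016)$. This gives $\sigma=-0.0002$, $d\sigma/d\lambda=0.883$ and $f_3=0.744$. Thus $\sigma$ changes sign at a coupling $\lambda_c$, with

$$\lambda_c\approx1.332,\qquad K\approx2.14,\qquad g\approx0.619 .\tag{5}$$

## III. Results

Let $\mathcal P_L$ be the set of densities with $\langle u\rangle=0$ and $\sup|u|\le\eta$ that are periodic under some lattice with basis vectors no longer than $L$. We define three infima of $E$:

- $E_L$ is taken over all of $\mathcal P_L$.
- $E_{\rm str}$ is taken over the members that depend on one coordinate only.
- $E_{\rm tri}$ is taken over the members that are periodic under a triangular lattice with at most two particles per cell.

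The profile and the lattice constant are free in each case.

**Theorem.** *Fix $L\ge6$. For sufficiently small $\eta>0$ and $\lambda$ near $\lambda_c$, the following hold.*

*(i) If $\sigma\le0$, the liquid is the only minimizer in $\mathcal P_L$.*

*(ii) As $\sigma\downarrow0$,*

$$E_{\rm str}=-\frac{4\sigma^3}{27\lambda_c^2}[1+o(1)],\qquad E_{\rm tri}=-\frac{4\sigma^3}{9g^2}[1+o(1)],\qquad E_L\ge-C_L\sigma^3 .\tag{6}$$

*(iii) For every integer $1\le M\le\sigma^{-1/12}$ there is a periodic density with*

$$E\le-M\,\frac{4\sigma^3}{9g^2}[1-o(1)],\qquad\sup|u|=o(1),\tag{7}$$

*uniformly in $M$.*

By Eq. (6), $E_{\rm tri}/E_{\rm str}\to3\lambda_c^2/g^2\approx13.9$. The largest $M$ in Eq. (7) gives a gain of order $\sigma^{35/12}\gg\sigma^3$. Consequently, for every $L$ there is an interval above $\lambda_c$ in which no member of $\mathcal P_L$ minimizes $E$ among weak modulations.

Ordinary Landau theory does not apply, because a wave with $k\approx2$ couples degenerate states at opposite points of the Fermi circle. We first treat that coupling exactly.

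### A. A single density wave

Put $\delta=k-2$ and $\bar\delta=k^2/4-1\ge\delta$. Couple the plane waves $\mathbf p$ and $\mathbf p+\mathbf k$ by a small matrix element $v\ge0$. Write $\mathbf p+\mathbf k/2=(x,y)$, with $x$ along $\mathbf k$. Measured from the Fermi energy, the two levels are

$$\xi_\pm=\xi_0\pm s,\qquad\xi_0=x^2+y^2+\bar\delta,\qquad s=\sqrt{k^2x^2+v^2}.$$

Let $\omega(k,v)$ be $\pi^{-1}\int d^2p$ of the change in $\sum_\pm\min(\xi_\pm,0)$ caused by $v$. Differentiate, integrate over $y$, and use $\pm s$ as the remaining variable. This gives

$$-\frac{\partial\omega}{\partial v^2}=\frac2{\pi k^2}\int_{s_-<s<s_+,\ |s|>v}\operatorname{sgn}(s)\sqrt{\frac{(s_+-s)(s-s_-)}{s^2-v^2}}\,ds,\qquad s_\pm=\frac{k^2}2\pm\sqrt{k^2+v^2}.\tag{8}$$

The function $\Phi(z)=[(z-s_+)(z-s_-)/(z^2-v^2)]^{1/2}$ is analytic in the upper half plane and behaves as $1-k^2/2z$ at infinity. Hence $\int\operatorname{Im}\Phi(s+i0)\,ds=\pi k^2/2$. This imaginary part consists of the integrand of Eq. (8) and a positive part on $-v<s<\min(v,s_-)$. Therefore

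$$\omega=-v^2+h(k,v),\qquad\frac{\partial h}{\partial v^2}=\frac2{\pi k^2}\int_{-v}^{\min(v,s_-)}\sqrt{\frac{(s_+-s)(s_--s)}{v^2-s^2}}\,ds,\tag{9}$$

where the integral is zero if $s_-\le-v$.

Since $(s_-+v)(s_++v)=k^2(\bar\delta+v)$, we obtain, for small $|\delta|$ and any fixed $0<\varepsilon<1$,

$$h\ge0;\qquad h=0\ \text{ if }\ \frac{k^2}4+v\le1;\qquad h\ge c_\varepsilon v^2\sqrt{v+\delta_+}\ \text{ if }\ \delta\ge-(1-\varepsilon)v .\tag{10}$$

Here $\delta_+=\max(\delta,0)$. For the last bound, integrate Eq. (9) over amplitudes between $(1-\varepsilon/2)v$ and $v$, keeping only the first $\varepsilon v/8$ of the $s$ interval.

At chemical potential $\mu$, scaling gives $\omega=-v^2$ whenever $k^2/4+v\le\mu$. Differentiating in $\mu$ shows that the coupling then leaves the total particle number unchanged.

### B. Superposed density waves

Let $\xi(\mathbf p)=p^2-1$ for $p\le20$ and $\xi(\mathbf p)=p^2/2-1$ for $p>20$. The kinetic energy held back at large momenta will be used in Sec. III D. Let $P=1(\xi<0)$.

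Consider a real potential $V=\sum v_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$ with $N$ terms, where $|v_{\mathbf k}|\le A$ and $0<k_{\min}\le k\le k_{\max}$. Constants $C$ may depend on $k_{\min}$ and $k_{\max}$.

Fix a small $\zeta\gg NA$. We call $\mathbf k$ *critical* if $|k-2|\le\zeta$, and write $b$ for the largest noncritical $|v_{\mathbf k}|$. We assume that the directions of distinct critical vectors differ by at least a large multiple of $\sqrt\zeta$. A *star* is a set of critical vectors $\pm\mathbf k_1,\pm\mathbf k_2,\pm\mathbf k_3$ with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Each critical vector lies in at most one star.

Sort the matrix elements of $V$ by the energies of the two momenta they connect:

- *Shell* elements have both $|\xi|<2\zeta$. They form $V_h$ ("hot") for critical $\mathbf k$, and $V_s$ otherwise.
- *Far* elements, $V_f$, are the remaining ones with both $\xi\ge\zeta$ or both $\xi\le-\zeta$.
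- All others are *gapped* and form $V_g$. Their energies differ by at least $\zeta$, and one of them is below $\zeta$.

A shell element has $|x|\le C\zeta$ and $|y^2+\bar\delta|\le C\zeta$. Hot momenta therefore lie within $C\sqrt\zeta$ of $\pm\mathbf k/2$. It follows that $H_0=\xi+V_h$ is a direct sum of $1\times1$ blocks and of the $2\times2$ blocks of Sec. III A. Put $P_0=1(H_0<0)$.

**Estimates on the blocks.** For each critical pair $\pm\mathbf k$, with $v=|v_{\mathbf k}|$:

(a) The off-diagonal part of $P_0$ has trace norm at most $Cv\sqrt\zeta$.

(b) The diagonal part of $P_0-P$ has trace norm at most $Cv^{3/2}$.

(c) The number of block levels in $[-t,t]$, per particle, is at most $C\sqrt\zeta\,t\ln(1/t)$ for $t\le1/2$.

All three follow from $|\{y:|y^2+z|\le t\}|\le Ct(|z|+t)^{-1/2}$.

Blocks with one occupied level have $|\xi_0|<s$, which is a set of length at most $C\sqrt s$ in $y$. Their off-diagonal element has modulus $v/2s$, and integration over $|x|\le C\zeta$ gives (a).

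If also $|\xi_0|<k|x|$, the diagonal elements of $P_0-P$ are at most $v^2/s^2$ in modulus. The only other blocks with $P_0\ne P$ have $k|x|\le|\xi_0|\le s$. This is a set of length at most $C(v^2/s)\sum_\pm|x^2+\bar\delta\pm kx|^{-1/2}$ in $y$. Both contributions integrate to $O(v^{3/2})$, which gives (b).

For (c), take $z=x^2+\bar\delta\pm s$ and integrate over $v<s<C\zeta$, using $|dz/ds|\ge1/2$ and $dx\le C[1+\sqrt{v/(s-v)}\,]\,ds$.

**Removing the gapped elements.** Define an anti-Hermitian Schrieffer–Wolff generator [14] by $S_{\mathbf p'\mathbf p}=(V_g)_{\mathbf p'\mathbf p}/[\xi(\mathbf p')-\xi(\mathbf p)]$. Then $\|S\|\le NA/\zeta$ and $[S,\xi]=-V_g$, so

$$e^{S}(\xi+V)e^{-S}=H_0+V_s+V_f+R,\qquad R=R_2+R_3+O(N^4A^4/\zeta^3),\tag{11}$$

$$R_2=[S,V-\tfrac12V_g],\qquad R_3=[S,[S,\tfrac12V-\tfrac16V_g]].$$

The error is in operator norm, and $R$ acts only on momenta $p\le2+2k_{\max}$. The operators $V_s$ and $V_f$ have zero trace against $P_0$. We claim that $\Omega=\operatorname{tr}[(H_0+R)P_0]-\operatorname{tr}(\xi P)$ satisfies

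$$\begin{aligned}\Omega={}&{\sum_{\rm crit}}'\omega(k,|v_{\mathbf k}|)+\frac{2\pi}{\sqrt3}\sum_{\rm stars}\operatorname{Re}(v_{\mathbf k_1}v_{\mathbf k_2}v_{\mathbf k_3})-{\sum_{\rm noncrit}}'\chi_g(k)|v_{\mathbf k}|^2\\&+O\Big(NA^3\sqrt\zeta+\frac{N^2A^{7/2}}\zeta+\frac{N^4A^4}{\zeta^3}+\frac{N^3A^2b}{\zeta^2}\Big).\end{aligned}\tag{12}$$

Here $\chi_g$ is the Lindhard integral $\pi^{-1}\int d^2p\,(P_{\mathbf p}-P_{\mathbf p+\mathbf k})/(\xi_{\mathbf p+\mathbf k}-\xi_{\mathbf p})$, restricted to gapped elements.

*Second order.* Directly, $\operatorname{tr}(PR_2)=-\sum'\chi_g|v_{\mathbf k}|^2$. For a critical vector, the hot pairs contribute to $\omega$ exactly what they contribute to $\operatorname{tr}(H_0P_0)-\operatorname{tr}(\xi P)$. Far pairs contribute nothing. Gapped pairs contribute $-\chi_gv^2+O(A^4/\zeta^3)$, since their levels shift by $O(A^2/\zeta)$. This gives the first and third sums in Eq. (12).

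*Terms containing $P_0-P$.* The diagonal elements of $R_2$ are $O(NA^2/\zeta)$, so (b) bounds their contribution by $CN^2A^{7/2}/\zeta$. An element of $R_2$ within a hot block involves two other wave vectors. If both are critical, they complete a star and the intermediate momentum has $p^2\approx3$, so the element is $O(A^2)$. Otherwise each term is $O(Ab/\zeta)$. By (a), these contributions fit within the error in Eq. (12). So does $\operatorname{tr}[(P_0-P)R_3]=O(N^4A^4/\zeta^2)$.

*Third order.* The trace $\operatorname{tr}(PR_3)$ is a sum over closed paths $\mathbf p\to\mathbf p+\mathbf k\to\mathbf p+\mathbf k'\to\mathbf p$ with $p<1$. Paths with a noncritical step contribute $O(N^3A^2b/\zeta^2)$. Each star supplies twelve further paths, with $\mathbf k$ and $\mathbf k'$ at an angle of $60^\circ+O(\zeta)$.

Suppose that $\mathbf p$ is not hot for this star. Since $\xi_{\mathbf p}+\xi_{\mathbf p+\mathbf k}\ge2\bar\delta>-2\zeta$, both steps adjacent to $\mathbf p$ are gapped. Expanding $R_3$ then gives the weight

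$$\frac1{(k^2+2\mathbf p\cdot\mathbf k)(k'^2+2\mathbf p\cdot\mathbf k')},$$

whether or not the middle step is gapped. Hot momenta have area $O(\zeta^{3/2})$ and bounded weights.

The set where a factor in this denominator is below $t$ has area $O(t^{3/2})$ for $t\ge\zeta$, and the two factors are never both small. We may therefore replace $\mathbf k,\mathbf k'$ by $2\mathbf e,2\mathbf e'$, with unit vectors at exactly $60^\circ$, and integrate over the whole disc. The error is $O(\sqrt\zeta)$.

Now use a Feynman parameter $t$ and the formula $\int_{p<1}d^2p\,(1+\beta p_x)^{-2}=(2\pi/\beta^2)[(1-\beta^2)^{-1/2}-1]$, with $\beta^2=1-t(1-t)$:

$$\int_{p<1}\frac{d^2p}{16(1+\mathbf p\cdot\mathbf e)(1+\mathbf p\cdot\mathbf e')}=\frac\pi8\int_0^1\frac{[t(1-t)]^{-1/2}-1}{1-t(1-t)}\,dt=\frac\pi8\Big(\frac{2\pi}{\sqrt3}-\frac{2\pi}{3\sqrt3}\Big)=\frac{\pi^2}{6\sqrt3}.$$

Multiplying by $12/\pi$ gives $2\pi/\sqrt3$. This proves Eq. (12).

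### C. Stripes, triangular crystal and superlattices

We now construct the trial states. Take $v_{\mathbf k}=-a$ on a set of vectors of length

$$k=2\sqrt{1-a}=2-a+O(a^2),$$

so that $h=0$. The amplitude $a$ will be a fixed multiple of $\sigma$. For stripes the set is a single pair, with $N=2$ and $M=0$. Otherwise it consists of $M$ regular stars, with $N=6M$.

Rotate the stars by angles $\phi_j$ within $1/(10M)$ of $j\pi/(3M)$, chosen so that $e^{i\phi_j}\in\mathbb Q(\sqrt{-3})$. Such angles are dense, and all the vectors then lie in a common lattice. Set $A=a$ and $\zeta=a^{2/11}$. Since $N=O(a^{-1/12})$, we have $N\sqrt\zeta\to0$, and Sec. III B applies.

**Particle number.** By Sec. III A, the particle number summed over all pairs of one wave is unchanged. Non-hot pairs contribute $O(a^2/\zeta)$ to this sum, so $\operatorname{tr}P_0=1+O(Na^2/\zeta)$. We correct this by filling or emptying non-hot momenta within $O(Na^2/\zeta)$ of the Fermi circle. The resulting projector $\tilde P_0$ has unit trace, and $\Omega$ changes by $O(N^3a^4/\zeta^2)$. The trial state is the projector

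$$\gamma=e^{-S}\tilde P_0e^{S},$$

which is supported in $p\le4$.

**Density.** Expand $\gamma=\tilde P_0-[S,P]-[S,\tilde P_0-P]+O(\|S\|^2)$. The first two terms contain only the constant mode and the critical modes. The critical coefficients are $a\chi_g+O(a\sqrt\zeta)=a[1+O(\sqrt\zeta)]$, by (a) and its $v\to0$ limit.

The remaining terms give a band-limited density $w$ with $\sup|w|\le CN^2a^2/\zeta^2$. Consequently

$$\langle u^3\rangle=12Ma^3+O(Na^3\sqrt\zeta+N^4a^4/\zeta^2),\qquad\sup|u|\le CNa .$$

**Energy.** We have

$$T_s[n]-\tfrac12\le\Omega+O(N^3a^4/\zeta^2)-\langle Vu\rangle .$$

Write $u=-V+z+w'$, where $z$ contains the critical modes and $w'$ is the noncritical part of $w$. On the critical modes, $B=f_2-\lambda|\nabla|$ equals $-1+\beta$, with $\beta=-\sigma+\lambda a+O(a^2)$. Thus

$$-\langle Vu\rangle+\tfrac12\langle uBu\rangle=\tfrac12(1+\beta)\langle V^2\rangle-\beta\langle Vz\rangle-\tfrac12(1-\beta)\langle z^2\rangle+\tfrac12\langle w'Bw'\rangle .$$

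The two terms containing $z$ sum to at most $C\beta^2\langle V^2\rangle=O(Na^4)$. The last term is $O(N^4a^4/\zeta^4)$. The term $\tfrac12\langle V^2\rangle=Na^2/2$ cancels $\sum'\omega$.

Adding the cubic term $f_3\langle u^3\rangle/6$ and using Eq. (12), we obtain

$$E\le\frac N2(-\sigma a^2+\lambda a^3)-MKa^3+Na^3\,O\Big(\sqrt\zeta+\frac{N\sqrt a}\zeta+\frac{N^3a}{\zeta^4}\Big).\tag{13}$$

The last bracket is $O(a^{1/44})$.

For stripes, $a=2\sigma/3\lambda$ gives the upper bound on $E_{\rm str}$ in Eq. (6). For $M$ stars, the main term is $3M(-\sigma a^2+ga^3)$, and $a=2\sigma/3g$ gives Eq. (7). The case $M=1$ gives the upper bound on $E_{\rm tri}$. That crystal has $k\to2$, and so holds $\pi/(2\sqrt3)\approx0.907$ particles per cell.

### D. Lower bound for patterns of bounded period

Let $n\in\mathcal P_L$, and let $\gamma$ be any density matrix of finite kinetic energy with density $n$. Distinct wave vectors of $n$, including zero, are at least $2\pi/L$ apart. Constants may now depend on $L$.

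**Short wavelengths.** Let $\tau$ be the kinetic energy carried by momenta $p>20$. Then

$$\operatorname{tr}(p^2\gamma)-\tfrac12=\operatorname{tr}(\xi\gamma)-\operatorname{tr}(\xi P)+\tau/2 .$$

Split each orbital at $p=20$. Let $n_\lessgtr$ and $t_\lessgtr$ be the particle and kinetic energy densities of the two parts. The Pauli principle bounds $n_<$ and $t_<$, and $\sqrt{n_>}\le\sqrt n+\sqrt{n_<}\le C$. By the Cauchy–Schwarz inequality,

$$|\nabla(n-n_<)|\le2\big(\sqrt{t_<n_>}+\sqrt{n_<t_>}+\sqrt{n_>t_>}\big).$$

Since $n_<$ has no modes above $k=40$, we get $\sum_{k>40}k^2|u_{\mathbf k}|^2\le C\tau$ with an absolute constant. We can therefore fix $k_{\max}$ so that

$$\tau/2\ge{\sum_{k>k_{\max}}}'(\lambda k+1)|u_{\mathbf k}|^2 .\tag{14}$$

Call this part of the modulation $u_>$. The number $N$ of remaining modes is bounded in terms of $L$.

**Choice of potential.** Let $\bar\chi(k)=\chi(k)$ for $k\le19$ and $\bar\chi(k)=6/k^2$ beyond. Then $\chi_g\le\bar\chi$, and Eq. (4) remains valid with $\bar\chi$ in place of $\chi$.

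For $k\le k_{\max}$, take $v_{\mathbf k}=-u_{\mathbf k}$ if $\mathbf k$ is critical, and $v_{\mathbf k}=-u_{\mathbf k}/\bar\chi(k)$ otherwise. Let $A=C\max_{k\le k_{\max}}|u_{\mathbf k}|$, with $C$ large enough to bound either choice. Then $A\le C\eta$. If $A=0$, we simply take $V=0$ and use Eq. (14).

It remains to choose $\zeta$. For $\theta=5^{-j}/10$ with $j=0,\dots,N$, the intervals $(A^\theta,A^{\theta/5})$ are disjoint. One of them contains none of the numbers $|k-2|$, and we set $\zeta=A^\theta$ for that one. Every noncritical vector then has $|k-2|\ge\zeta^{1/5}$.

**Arbitrary states.** Put $Q=e^S\gamma e^{-S}-P_0$ and $D=\operatorname{tr}(H_0Q)$. The constraint $0\le Q+P_0\le1$ gives the standard inequality $D\ge\operatorname{tr}(|H_0|Q^2)$ [15]. By Eq. (11),

$$\operatorname{tr}[(\xi+V)\gamma]-\operatorname{tr}(\xi P)=\Omega+D+\operatorname{tr}[(V_s+V_f+R)Q].\tag{15}$$

Let $Y$ project onto a bounded set of momenta and commute with $H_0$. Suppose it carries at most $C\kappa t\ln(1/t)$ levels in $[-t,t]$. With $t=A^{10}$ and $\ell=\ln(1/A)$, the Cauchy–Schwarz inequality gives

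$$\|YQ\|_1^2\le\operatorname{tr}\frac Y{|H_0|+t}\,\operatorname{tr}[Y(|H_0|+t)Q^2]\le C\kappa\ell^2(D+A^{10}).\tag{16}$$

For $R$, whose norm is $O(A^2/\zeta)$, take $Y$ to be a ball, with $\kappa=1$.

For $V_s$, whose norm is $O(b)$, take all momenta that occur in shell elements. Here $\kappa=\sqrt\zeta$, by (c) and because the non-hot shell momenta lie on arcs of total length $O(\sqrt\zeta)$.

For $V_f$, let $V_f^\pm$ be its parts on $\pm\xi\ge\zeta$, and let $F_\pm=1(\pm H_0\ge\zeta/2)$. A plane wave with $\pm\xi\ge\zeta$ lies in the range of $F_\pm$ unless it is hot. In that case its component outside the range is $O(A/\zeta)$. Thus $V_f^\pm-F_\pm V_f^\pm F_\pm$ has norm $O(A^2/\zeta)$ and bounded momentum support, and is treated like $R$. The operators $\pm F_\pm QF_\pm$ are nonnegative, with traces at most $2D/\zeta$. The rest of $\operatorname{tr}(V_fQ)$ is therefore $O(AD/\zeta)$.

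Completing the square in $\sqrt D$, the right side of Eq. (15) is at least

$$\Omega-C\big(\sqrt\zeta\,\ell^2b^2+A^4\ell^2/\zeta^2\big).\tag{17}$$

**The total energy.** Let $u_c$ be the critical part of $u$. Taylor's theorem gives

$$\langle f(n)-f(1)\rangle=\tfrac12f_2\langle u^2\rangle+\tfrac16f_3\langle u_c^3\rangle+O\big(A^2b+A^4+A^2\langle u_>^2\rangle^{1/2}+\eta\langle u_>^2\rangle\big),$$

where $\langle u_c^3\rangle=12\sum_{\rm stars}\operatorname{Re}(u_{\mathbf k_1}u_{\mathbf k_2}u_{\mathbf k_3})$.

Subtract $\langle Vu\rangle$ from Eq. (17), insert Eqs. (4), (9), (12) and (14), and take the infimum over $\gamma$. Using $A^2b/\zeta^2\le\sqrt\zeta\,b^2+A^4/\zeta^{9/2}$ and $\sqrt\zeta\,\ell^2\ll\zeta^{1/5}$, we obtain

$$\begin{aligned}E\ge{}&{\sum_{\rm crit}}'\big[h(k,|u_{\mathbf k}|)-(\sigma+\lambda\delta)|u_{\mathbf k}|^2\big]-K\sum_{\rm stars}\operatorname{Re}(u_{\mathbf k_1}u_{\mathbf k_2}u_{\mathbf k_3})\\&+{\sum_{\rm noncrit}}'\Big(\frac{|\delta|}{20}-\sigma\Big)|u_{\mathbf k}|^2+\tfrac14\langle u_>^2\rangle-CA^{3+\theta/2},\end{aligned}\tag{18}$$

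with $\delta=k-2$ in each term.

For a critical mode with $v=|u_{\mathbf k}|$, Eq. (10) implies

$$h-\lambda\delta v^2\ge(1-\varepsilon)\lambda v^3$$

once $A$ is small. If $\delta\le-(1-\varepsilon)v$, this follows from $h\ge0$. Otherwise it follows from $h\ge c_\varepsilon v^2\sqrt{v+\delta_+}\ge\lambda v^2(v+\delta_+)$.

In each star we use $|u_{\mathbf k_1}u_{\mathbf k_2}u_{\mathbf k_3}|\le\frac13\sum_j|u_{\mathbf k_j}|^3$. Since $A^3\le C\sum'|u_{\mathbf k}|^3$, the error term in Eq. (18) can be absorbed. As $A\to0$,

$$E\ge{\sum_{k\le k_{\max}}}'\big[-\sigma|u_{\mathbf k}|^2+(g_{\mathbf k}-o(1))|u_{\mathbf k}|^3\big]+\tfrac14\langle u_>^2\rangle .\tag{19}$$

Here $g_{\mathbf k}=g$ for vectors in a star, $g_{\mathbf k}=\lambda$ for other critical vectors, and $g_{\mathbf k}=A^{-1/2}$ for noncritical vectors.

Because $g>0$, Eq. (19) proves (i) for small $\eta$. For $\sigma>0$ it shows that $E\le0$ forces $A=O(\sigma)$, so the $o(1)$ vanishes with $\sigma$. Each term in the sum is at least $-4\sigma^3/[27(g_{\mathbf k}-o(1))^2]$. This gives $E_L\ge-C_L\sigma^3$, and noncritical modes contribute only $o(\sigma^3)$.

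A stripe has at most one critical pair and no star. A triangular lattice with at most two particles per cell has its second reciprocal shell at $k>2.3$, so it has at most three critical pairs. The resulting lower bounds match the upper bounds of Sec. III C, which completes the proof. ∎

The commensurate Wigner crystal, with one particle per cell, has its first shell at $k=1.905$ and no critical vectors. By Eq. (18), weak modulations on that lattice raise the energy near $\lambda_c$.

## IV. Conclusions and closing remarks

With the exact kinetic energy, the functional of Ref. [5] has no stripe window near threshold. Stripes and an incommensurate triangular crystal appear together at $\lambda_c\approx1.332$. Their energies are $-0.0835\,\sigma^3$ and $-1.16\,\sigma^3$ times the Fermi energy, where $\sigma\approx0.883(\lambda-\lambda_c)$. Both are beaten, by a factor that diverges at threshold, by states with a growing number of Bragg peaks near $2k_F$.

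The mechanism is simple. A wave of amplitude $a$ must lower its wave number by about $a$ to keep its gap below the Fermi level, and this costs $\lambda a^3$. That cost outweighs the cubic invariant which ordinarily makes crystallization first order [16]. It is also paid by each wave separately, while different stars interact only at higher order, so every added star lowers the energy further. The proof uses only the smoothness of $f$, Eq. (4), and $0<K<3\lambda_c$. It therefore applies to any other local correlation energy with these properties.

The theorem does not identify the minimizer among unrestricted periods. It does not exclude that patterns of very long period order slightly below $\lambda_c$, and we do not claim that the exponent $35/12$ is optimal.

Nor does it locate the transition of the exact many-body system, for which the Monte Carlo value [4] remains the best estimate. Fluctuations are known to be important at $2k_F$ transitions [17]. The result does show that an exact kinetic energy leaves the disagreement with Ref. [4] in place, so that disagreement must come from the interaction functional if the Monte Carlo value is correct.
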